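\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Characterizing the directed landscape\\ without independent increments}
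\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Zhang characterized the directed landscape through its KPZ fixed point marginals, assuming independent increments in time. We show that it suffices for each evolution, taken alone, to be a KPZ fixed point in a common filtration. Our metric version uses only distances from one starting time, with the quadrangle inequality in place of the triangle inequality. Our coupling version rests on a theorem that needs no shift commutativity either: every monotone coupling with this Markov property preserves maxima. As an application, we obtain landscape convergence for couplings of ASEP whose rules depend on the past.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) universality class has two main limit objects. The KPZ fixed point of Matetski, Quastel and Remenik \cite{MQR} is a Markov process describing one growing interface. The directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a random planar metric that drives all interfaces at once. Dauvergne and Zhang \cite{DZ} characterized the second object by the first, for driving noises with independent increments. We show that this independence is a consequence of a Markov property for one interface at a time.

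\medskip
\noindent\textbf{Growth and metrics.}
The directed landscape is a random continuous function $\cL_{s,t}(x,y)=\cL(x,s;y,t)$, defined for $s<t$. Write
\[
f\diamond\cL_{s,t}(y)=\sup_x\,[f(x)+\cL_{s,t}(x,y)].
\]
Then $\fh_tf=f\diamond\cL_{0,t}$ is the KPZ fixed point started from $f$, see \cite{NQR}. Using the same $\cL$ for all $f$ and all starting times gives the \textbf{landscape coupling}.

Let $\NW$ be the set of functions $f:\Q\to\Q\cup\{-\infty\}$ whose support $\{f>-\infty\}$ is finite and nonempty. The narrow wedge $\delta_x$ equals $0$ at $x$ and $-\infty$ elsewhere. Except in the landscape and in ASEP, time parameters are rational.

\medskip
\noindent\textbf{Earlier characterizations.}
There are two versions of the theorem in \cite{DZ}. Theorem 1.1 there concerns metrics with a triangle inequality, independent increments, and KPZ fixed point marginals from narrow wedges. Theorem 1.3 there concerns couplings of the KPZ fixed point that have independent increments, are monotone, and commute with vertical shifts. The half-space characterization in \cite{DZhalf} also assumes independent increments. For the different problem of recovering a landscape from the KPZ fixed point that it drives, see \cite{Rec}.

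\subsection{Main results: characterization theorems}

Given a filtration $(\cF_t)$, call an adapted process $(h_t)_{t\ge0}$ an \textbf{$\cF$-fixed point} if for all $s<t$, conditionally on $\cF_s$, the profile $h_t$ has the law of $\fh_{t-s}h_s$. When several processes have this property, their joint law is unspecified and may depend on the past in any way.

\begin{theorem}\label{T:metric}
Let $\cM_t:\Q^2\to\R$, $t>0$, be random functions adapted to a filtration $(\cF_t)$. Assume:
\begin{enumerate}
\item (Quadrangle inequality) For all $t$, $x<x'$ and $y<y'$,
\[
\cM_t(x,y')+\cM_t(x',y)\le\cM_t(x,y)+\cM_t(x',y').
\]
\item (KPZ fixed point marginals) For each $f\in\NW$, the process $h_0=f$, $h_t=f\diamond\cM_t$ is an $\cF$-fixed point.
\end{enumerate}
Then $\cM$ is independent of $\cF_0$, and $(\cM_t(x,y))_{t,x,y}$ has the same law as $(\cL_{0,t}(x,y))_{t,x,y}$.
\end{theorem}

Only distances from time $0$ appear here, so there is no triangle inequality and there are no increments. Condition 1 expresses planarity. It holds when distances are realized by continuous geodesics, since geodesics with oppositely ordered endpoints must meet.

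Our second characterization assumes no variational structure.

\begin{definition}\label{D:coupling}
A \textbf{monotone Markov coupling} consists of a filtration $(\cF_t)$ and $\cF_t$-measurable random functions $\cK_{s,t}f$ on $\Q$, for $s\le t$ and $f\in\NW$, such that $\cK_{s,s}f=f$ and:
\begin{itemize}
\item[(K1)] For each $f\in\NW$ and $s<t$, the conditional law of $\cK_{s,t}f$ given $\cF_s$ is the law of $\fh_{t-s}f$.
\item[(K2)] For $s\le u<t$ and $f,g\in\NW$, if $g\le\cK_{s,u}f$ then $\cK_{u,t}g\le\cK_{s,t}f$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:coupling}
Let $\cK$ be a monotone Markov coupling such that $\cK_{s,t}(\delta_x+c)=\cK_{s,t}\delta_x+c$ for all $s<t$ and $x,c\in\Q$. Then there is a directed landscape $\cL$ such that almost surely $\cK_{s,t}f=f\diamond\cL_{s,t}$ for all $s<t$ and $f\in\NW$.
\end{theorem}

\begin{remark}\label{R:compare}
\begin{enumerate}
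\item Theorem \ref{T:coupling} contains \cite[Theorem 1.3]{DZ}, see Remark \ref{R:implies}. That theorem needs the entire operator $\cK_{s,t}$ to be independent of the past. Condition (K1) concerns one initial condition at a time.
\item In \cite[Theorem 1.1]{DZ}, marginals are prescribed only for single narrow wedges. Continuity, metric composition and marginals for general $f$ are then deduced in \cite[Proposition 3.1]{DZ}. Once these are known, the hypotheses of Theorem \ref{T:metric} hold.
\item That deduction goes through \cite[Lemma 3.2]{DZ}, whose proof passes from an inequality between joint distribution functions to stochastic domination. This implication fails for general random vectors: compare $(U,U)$ and $(U,U')$ for independent uniform $U,U'$. We have not been able to justify the step under the hypotheses of \cite[Theorem 1.1]{DZ}, and we use neither characterization theorem of \cite{DZ}. In particular, we obtain an independent proof of their coupling theorem.
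\end{enumerate}
\end{remark}

\subsection{Main results: max-preservation and an application}

Discrete monotone couplings, such as the basic coupling of ASEP, need not commute with maxima. It is remarked after Theorem 1.3 in \cite{DZ} that a simple reason for this property to appear in the limit is lacking. We show that it follows from (K1) and (K2) alone.

\begin{theorem}\label{T:max}
In every monotone Markov coupling, almost surely
\[
\cK_{s,t}(f\vee g)=\cK_{s,t}f\vee\cK_{s,t}g\qquad\text{for all } s<t \text{ and } f,g\in\NW.
\]
Equivalently, $\cK_{s,t}f=\max_x\cK_{s,t}(\delta_x+f(x))$, where $x$ ranges over the support of $f$.
\end{theorem}

In Theorem \ref{T:asep} we apply these results to monotone couplings of ASEP whose rules may be chosen adaptively. All of them preserve maxima in the KPZ limit. Those that commute with a suitable lattice translation converge to the landscape coupling.

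\subsection{Structure of the paper and proof overview}

Section \ref{S:prelim} collects tools. Section \ref{S:main} proves Theorem \ref{T:metric}, assuming a Brownian estimate that is established in Section \ref{S:key}. Section \ref{S:monotone} proves Theorems \ref{T:coupling} and \ref{T:max}, and Section \ref{S:asep} treats ASEP.

Consider two initial conditions with an increasing difference. Let $h^1,h^2$ be their evolutions and let $H$ be the evolution of their maximum. On a time grid of mesh $r$, we sample a landscape that drives $H$. This landscape has a competition interface $I_t$ between the two initial conditions. Our central task is to show, as $r\to0$, that $h^1=H$ to the left of $I_t$ and $h^2=H$ to its right.

In Theorem \ref{T:metric}, the profiles $h^1_t,h^2_t$ cross at one point $Y_t$. The conditional probability that a geodesic passes between $Y_t$ and $I_t$ is the absolute value of a martingale started at $0$. Its mean can grow only when the geodesic passes within about $r^{2/3}$ of the interface. This has probability $o(r)$ per step, so $Y$ and $I$ agree in the limit.

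In Theorem \ref{T:max}, we instead raise $h^1$ after each step so that it agrees with $H$ to the left of $I_t$. A one-sided estimate bounds the expected effect of this repair by $r^{1-o(1)}$, which is just too weak. We gain a power of $r$ by showing that the repaired profile does not fall steeply on the other side of the interface.

Once crossings follow interfaces, differences of profiles are nearly constant around geodesics. One time step is then essentially determined by one profile, and it can be exchanged for a landscape step at cost $o(r)$.

\medskip
\noindent\textbf{Related ideas.}
Exchanging time slices is the Lindeberg strategy of \cite{DZ}; see also \cite{Tsai}. From \cite{DZ} we also take the use of stationary horizon data, the estimate by three ordered Brownian motions, and the idea of gaining a small power from many scales. We run the exchange with the unknown object in the past and the landscape in the future. This removes the need for independent increments, but requires control of the unknown joint profiles. The martingale and repair arguments provide that control.

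\medskip
\noindent\textbf{What remains open.}
We do not know whether the common filtration can be dropped, so that each evolution is only assumed to be a KPZ fixed point in its own filtration. We also do not know whether condition 1 of Theorem \ref{T:metric} is needed.

\section{Preliminaries}\label{S:prelim}

Brownian motions are two-sided and have variance $2$ per unit length. We write $f|_A$ for the function equal to $f$ on $A$ and to $-\infty$ elsewhere, and $f|_{\le z}$ when $A=(-\infty,z]$. We often use that ordered random variables with the same law are almost surely equal. Enlarging a filtration by variables independent of $\cF_\infty$ preserves all our hypotheses.

\subsection{The directed landscape}

The landscape has independent increments and satisfies $\cL_{s,t}=\cL_{s,u}\diamond\cL_{u,t}$. We freely use its translation, reflection, time reversal, shear and scaling symmetries, see \cite[Lemma 10.2]{DOV} and \cite[Proposition 1.23]{DV}. In particular, $\cL_{s,t}(x,y)$ has the law of $(t-s)^{1/3}\chi-(x-y)^2/(t-s)$, where $\chi$ is a Tracy--Widom GUE variable.

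\begin{prop}[{\cite[Corollary 10.7]{DOV}}]\label{P:shape}
There is a random variable $Q$ with $\P(Q>a)\le Ce^{-ca^{3/2}}$ such that for all $u=(x,s;y,t)$ with $s<t$,
\[
\Big|\cL(u)+\frac{(x-y)^2}{t-s}\Big|\le Q\,(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|u\|+2)}{t-s}\Big)\log^{2/3}(\|u\|+2).
\]
\end{prop}

An \textbf{Airy profile} is a process $g$ with the law of $\cL_{t,T}(\cdot,y_0)$. In our estimates $y_0$ is fixed and $T-t$ ranges over a fixed compact subset of $(0,\infty)$. By \cite[Corollary 1.3]{Dau}, the increments of $\cL_{0,1}(0,\cdot)$ on a compact interval have a bounded density with respect to Brownian motion. The symmetries of $\cL$ turn this into the following statement.

\begin{prop}\label{P:brown}
Let $g$ be an Airy profile and $x\in\R$. On $[-1,1]$, the process $g(x+\cdot)-g(x)$ has density at most $C$ with respect to Brownian motion with drift $-2(x-y_0)/(T-t)$. The constant does not depend on $x$.
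\end{prop}

\subsection{General initial conditions}

Set $\omega(x)=1+|x|$. Let $\cP$ be the set of $f:\Q\to[-\infty,\infty)$ with $f\not\equiv-\infty$ and $\sup f/\omega<\infty$. For $f\in\cP$ and $t>0$, the profile $\fh_tf$ is continuous and lies in $\cP$, by Proposition \ref{P:shape}. We identify continuous functions with their restrictions to $\Q$.

Enumerate $\Q$. On the first $n$ rationals, let $f^{(n)}(x)$ be the largest multiple of $2^{-n}$ strictly below $f(x)$, or $-\infty$ if $f(x)=-\infty$. Set $f^{(n)}=-\infty$ elsewhere. Then $f^{(n)}\uparrow f$, and $f^{(n)}\in\NW$ for large $n$. The map $\fh_t$ commutes with increasing limits, so condition 2 of Theorem \ref{T:metric} extends to all $f\in\cP$.

Suppose that $f\mapsto h^f$ is a random nondecreasing map on $\cP$, and that each $h^f$ has the law of $\fh_tf$. Since $|h^f-h^{f'}|\le2h^{f\vee f'}-h^f-h^{f'}$, with equality in the landscape coupling, we have
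\begin{equation}\label{E:cont}
\E|h^f(y)-h^{f'}(y)|\le\E|f\diamond\cL_{0,t}(y)-f'\diamond\cL_{0,t}(y)|.
\end{equation}
We let $d(f,f')$ be the sum of the right-hand side over the finitely many pairs $(y,t)$ under consideration.

\subsection{The stationary horizon}

Let $B_1,\dots,B_k$ be independent Brownian motions with drifts $a_1<\dots<a_k$. Define
\[
\tilde R_i(x)=B_1(x)+\sup_{x\ge\pi_2\ge\dots\ge\pi_i}\sum_{j=2}^i(B_j-B_{j-1})(\pi_j),\qquad R_i=\tilde R_i-\tilde R_i(0).
\]

\begin{prop}[{\cite[Theorem 2.1]{BSS}, in the form of \cite[Theorem 2.9]{DZ}}]\label{P:SH}
The law of $R=(R_1,\dots,R_k)$ is preserved when all coordinates are evolved by one independent landscape and recentred at $0$. It is the only such law with asymptotic slopes $a_1,\dots,a_k$.
\end{prop}

By uniqueness, subfamilies of $R$ are again stationary horizons, and so is the spatial reflection of $R$ listed in reverse order. In particular, $R_i$ is a Brownian motion with drift $a_i$.

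A \textbf{stationary pair} is a pair $(R_1+c_1,R_2+c_2)$ such that the heights $c_i$ have all exponential moments and, given $R$, the difference $c_1-c_2$ has a density bounded by $1$. The difference of the two functions is monotone and has countably many flat levels. It therefore has a unique zero almost surely, which we call the \textbf{crossing point}. Evolving by an independent landscape produces another stationary pair. By Proposition \ref{P:shape}, the exponential moments of the heights stay bounded over bounded times.

By \textbf{stationary data} we mean $(R_i+c_i)_{i\le k}$, with $a_i=i$ and independent standard Gaussians $c_i$. Any two of its coordinates form a stationary pair.

\begin{lemma}\label{L:dense}
Let $f_1,\dots,f_k\in\NW$, with the support of each $f_i$ strictly to the left of that of $f_{i+1}$. For every $\eta>0$, stationary data satisfy $\max_i d(R_i+c_i,f_i)<\eta$ with positive probability.
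\end{lemma}

\begin{proof}
Let $\bar f(x)=\max_i(f_i(x)-ix)$. Let $\theta_j$ be a continuous nondecreasing function that passes from $-1$ to $1$ in the gap between the supports of $f_j$ and $f_{j+1}$. Set
\[
\rho_i(x)=ix+\max_z\big[\bar f(z)-m(|x-z|\wedge1)\big]-m\sum_{j\ge i}\theta_j(x)_+-m\sum_{j<i}\theta_j(x)_-.
\]
As $m\to\infty$, these continuous functions decrease to $f_i$. Hence $d(\rho_i,f_i)\to0$ by Proposition \ref{P:shape}. Fix a large $m$.

Each $\rho_i(x)-ix$ is bounded. So for any $\gamma\in(0,1/2)$, with positive probability $|B_i-\rho_i+\rho_i(0)|\le\gamma\omega$ and $|c_i-\rho_i(0)|\le\gamma$ for all $i$. Also $\rho_j(x)-\rho_{j-1}(x)-x$ is nondecreasing. On this event,
\[
B_i(x)\le\tilde R_i(x)\le\rho_i(x)-\rho_i(0)+\gamma\omega(x)+(i-1)\sup_{\pi\le x}\big[2\gamma\omega(\pi)-(x-\pi)\big].
\]
The supremum equals $2\gamma\omega(x)$, so $|R_i+c_i-\rho_i|\le5k\gamma\omega$. For small $\gamma$, this makes $d(R_i+c_i,\rho_i)$ as small as we wish.
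\end{proof}

\subsection{Scales and short time estimates}

For a small time step $r$, set
\[
\Lambda=\log^2(1/r),\qquad \lambda=\Lambda^4r^{2/3},\qquad\sigma=\Lambda^4r^{1/3},\qquad W=[-\Lambda,\Lambda].
\]
A quantity is \textbf{negligible} if it is $O(r^A)$ for every $A$. An event holds \textbf{with overwhelming probability} (w.o.p.) if its complement has negligible probability. All estimates are uniform over the times of a grid. Call $h$ \textbf{regular} if
\[
|h(x)-h(y)|\le\Lambda\big(r^{1/3}+|x-y|^{1/2}+|x-y|\big)\qquad\text{for all }x\in\R,\ y\in2W.
\]
Regularity is preserved by adding constants and by taking maxima.

\begin{lemma}\label{L:short}
\begin{itemize}
\item[(a)] Let $B-B(0)$ be a Brownian motion with bounded drift, and let $g$ be an Airy profile. The following hold w.o.p. The function $B$ is regular, and $|B(x)-B(0)|\le C(|x|+\Lambda)$ for all $x$. Both $B$ and $g$ oscillate by at most $\sigma/2$ on every interval of length $5\lambda$ in $2W$. Finally, $(B+g)(y)<(B+g)(z)$ whenever $y\notin W$ and $|z|\le\Lambda/2$.
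\item[(b)] W.o.p., the following hold for every regular $h$ and every $y\in2W$. We have $|h\diamond\cL_{0,r}(y)-h(y)|\le\sigma$, and all maximizers of $h+\cL_{0,r}(\cdot,y)$ lie in $(y-\lambda,y+\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
The regularity, growth and oscillation bounds in (a) follow from Brownian tail bounds and Proposition \ref{P:brown}. In Proposition \ref{P:shape} we have $Q\le\Lambda^{2/3}$ w.o.p. Then $g(y)-g(z)\le-cy^2$ for the stated $y,z$, which finishes (a). The same bound on $Q$ gives $|\cL_{0,r}(x,y)+v^2/r|\le\Lambda^2r^{1/3}(1+v)$, where $v=|x-y|$. So $h(x)-h(y)+\cL_{0,r}(x,y)$ is at least $-\Lambda^2r^{1/3}$ at $x=y$, and is always at most
\[
2\Lambda^2r^{1/3}+\Lambda v^{1/2}+2\Lambda v-v^2/r.
\]
This is below $\sigma$ for all $v$, and below $-\sigma$ for $v\ge\lambda$.
\end{proof}

We also need the intermediate scales
\[
u_j=8^jr,\qquad\ell_j=u_j^{2/3},\qquad 0\le j\le n:=\lfloor\log_8r^{-1/2}\rfloor.
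\]
Let $B$ be a Brownian motion with drift $O(\Lambda)$ and fix $v\ne0$. The variables $G_j=u_j^{-1/3}(B(x+v\ell_j)-B(x))$ are Gaussian, with bounded means and covariances $2|v|\,2^{-|i-j|}$. The matrix $(2^{-|i-j|})$ has spectrum in $[1/3,3]$. For any Gaussian vector with bounded means and bounded covariance operator, summing over sign choices gives
\begin{equation}\label{E:gauss}
\E\exp\Big(\sum_{j=1}^n|G_j|\Big)\le C^n.
\end{equation}
Since $n\ge c\log(1/r)$, a variable $S$ with $\E e^S\le C^n$ satisfies $\P(S>Mn)\le r^3$ for a large constant $M$.

\section{Main characterization: proof of Theorem \ref{T:metric}}\label{S:main}

\subsection{The key estimate and the interface property}

The following estimate says that maximizers avoid crossing points. Given $M>0$ and a random function $F$, let
\[
\cG_x(F)=\Big\{\sum_{j=1}^nu_j^{-1/3}\big(F(x)-F(x+\ell_j)\big)_+\le Mn\Big\}.
\]

\begin{prop}\label{P:key}
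Let $(\tilde h^1,\tilde h^2)$ be a stationary pair with crossing point $I$. Let $F$ be a random function equal to $\tilde h^1$ on $(-\infty,I]$. Let $g$ be an Airy profile independent of $(F,\tilde h^1,\tilde h^2)$. For $|x|\le\Lambda+1$, define
\[
\cE_x=\big\{I\in[x,x+5\lambda]\big\}\cap\big\{F+g\le(F+g)(x)+3\sigma\text{ on }[x-1,x+1]\big\}.
\]
As $r\to0$, uniformly in $x$, $F$ and the law of the heights:
\begin{itemize}
\item[(a)] $\P(\cE_x)\le r^{4/3-o(1)}$.
\item[(b)] $\P(\cE_x\cap\cG_x(F))\le r^{4/3+\kappa}$, where $\kappa=\kappa(M)>0$.
\item[(c)] If $F=\tilde h^1\vee\tilde h^2$, then $\P(\cE_x)\le r^{7/4}$.
\end{itemize}
\end{prop}

We prove this in Section \ref{S:key}. Below, $\kappa$ denotes a positive constant that may decrease from line to line.

Now let $(f_1,f_2)$ be an $\cF_0$-measurable stationary pair. Let $h^1,h^2,H$ be $\cF$-fixed points started from $f_1,f_2,f_1\vee f_2$, with $h^1,h^2\le H$. We say that they have the \textbf{interface property} if for every $\tau\ge0$, the triple $(h^1_\tau,h^2_\tau,H_\tau)$ can be coupled with a stationary pair $(\tilde h^1,\tilde h^2)$, with crossing point $I$, so that
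\begin{equation}\label{E:interface}
h^1_\tau=H_\tau=\tilde h^1\ \text{ on }(-\infty,I],\qquad h^2_\tau=H_\tau=\tilde h^2\ \text{ on }[I,\infty).
\end{equation}

To verify this property, fix $\tau>0$, let $r=\tau/N$ for a large integer $N$, and work on the grid $r\Z\cap[0,\tau]$. At each grid time $t>0$, use fresh randomness to sample $\cL_{t-r,t}$ from the conditional law of a landscape increment, given that it sends $H_{t-r}$ to $H_t$. Add this randomness to the filtration at time $t$.

Since $H$ is an $\cF$-fixed point, $\cL_{t-r,t}$ is a landscape increment independent of $\cF_{t-r}$. Composing these increments gives a landscape on the grid, independent of $(f_1,f_2)$. Set
\[
\tilde h^i_t=f_i\diamond\cL_{0,t},\qquad\text{so that}\qquad H_t=\tilde h^1_t\vee\tilde h^2_t.
\]
This is a stationary pair at every grid time. Let $I_t$ be its crossing point. Then w.o.p.
\begin{equation}\label{E:move}
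|I_t|\le\Lambda/3,\qquad |I_t-I_{t-r}|\le\lambda.
\end{equation}
The first bound holds because the two profiles are Brownian motions with different drifts and with heights having exponential moments. For the same reason, $I_t$ has bounded moments of all orders. The second bound follows from Lemma \ref{L:short}(b) at the points $y=I_{t-r}\pm\lambda$.

\begin{lemma}\label{L:criterion}
Suppose that for all $\tau>0$ and $y\in\Q$, both
\[
(H_\tau-h^1_\tau)(y)\,\one(y<I_\tau)\qquad\text{and}\qquad(H_\tau-h^2_\tau)(y)\,\one(y>I_\tau)
\]
tend to $0$ in probability as $r\to0$. Then the interface property holds.
\end{lemma}

\begin{proof}
The laws of $(h^1_\tau,h^2_\tau,H_\tau)$ and of $(\tilde h^1_\tau,\tilde h^2_\tau)$ do not depend on $r$. So their joint law has a subsequential limit for locally uniform convergence, in which $H_\tau=\tilde h^1\vee\tilde h^2$. For $\eta>0$, the event
\[
\{\tilde h^1(y)>\tilde h^2(y),\ (H_\tau-h^1_\tau)(y)>\eta\}
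\]
is open, and hence null in the limit. By continuity, $h^1_\tau=H_\tau$ on $(-\infty,I]$. The other side is symmetric.
\end{proof}

\subsection{A martingale for the crossing point}

\begin{prop}\label{P:planar}
Let $\cM$ be as in Theorem \ref{T:metric}, and let $(f_1,f_2)$ be an independent stationary pair. Then $h^i_t=f_i\diamond\cM_t$ and $H=h^1\vee h^2$ have the interface property.
\end{prop}

\begin{proof}
For $y<y'$ and any $x,x'$,
\[
f_1(x')+\cM_t(x',y')+f_2(x)+\cM_t(x,y)\le h^1_t(y)+h^2_t(y').
\]
When $x\le x'$, this follows by exchanging $f_1$ and $f_2$, as $f_2-f_1$ is nondecreasing. When $x>x'$, it follows from the quadrangle inequality. So $h^2_t-h^1_t$ is nondecreasing. It has a unique zero $Y_t$, because the drifts differ and $c_1-c_2$ has a conditional density.

For every $a\in\R$, the process $(h^1+a)\vee h^2$ is an $\cF$-fixed point. The laws of these maxima determine the joint distribution function of $\sup(h^1_t+g)$ and $\sup(h^2_t+g)$, for any function $g$. Thus, given $\cF_{t-r}$, this pair has the same law as if the last step had been made by a landscape. Taking $g$ to be a narrow wedge at $Y_{t-r}\pm\lambda$ shows that \eqref{E:move} also holds for $Y$.

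Fix $y_0\in\Q$ and $T>\tau$. Let $g_t=\cL'_{t,T}(\cdot,y_0)$ for a landscape $\cL'$ independent of everything else. Let $X_t$ be the rightmost maximizer of $H_t+g_t$. Then $X_t<Y_t$ exactly when $\sup(h^1_t+g_t)>\sup(h^2_t+g_t)$. The event $X_t<I_t$ has the same description in terms of $\tilde h^1,\tilde h^2$. By the previous paragraph,
\[
\Delta_t=\P(X_t<Y_t\mid\cF_t)-\P(X_t<I_t\mid\cF_t)
\]
is a martingale on the grid, and $\Delta_0=0$.

Let $s_t$ be the sign of $Y_t-I_t$, so that $|\Delta_t|=s_t\Delta_t$. By \eqref{E:move}, w.o.p.\ $s_t\ne s_{t-r}$ implies $|Y_t-I_t|\le2\lambda$. Up to a negligible error, we therefore have
\[
\E|\Delta_t|-\E|\Delta_{t-r}|=\E[(s_t-s_{t-r})\Delta_t]\le2\,\P(|X_t-I_t|\le2\lambda).
\]
On this last event, choose $x\in\lambda\Z$ with $I_t\in[x+2\lambda,x+3\lambda)$. By Lemma \ref{L:short}(a), w.o.p.\ $x\in W$ and $\cE_x$ holds with $F=H_t$. Proposition \ref{P:key}(c) bounds the probability by $r^{7/4-2/3-o(1)}=o(r)$. Summing over the grid gives $\E|\Delta_\tau|\to0$.

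For $\eta>0$, the probability that $y_0$ lies between $I_\tau$ and $Y_\tau$ is at most
\[
\E|\Delta_\tau|+\P(|X_\tau-y_0|>\eta)+\P(|I_\tau-y_0|\le\eta)+\P(|Y_\tau-y_0|\le\eta).
\]
The last three terms do not depend on $r$. The first of them vanishes as $T\downarrow\tau$, by Proposition \ref{P:shape}. The other two vanish as $\eta\to0$, since the random heights prevent $I_\tau$ and $Y_\tau$ from having atoms. Lemma \ref{L:criterion} now applies.
\end{proof}

\subsection{The exchange}

Theorem \ref{T:metric} follows from Proposition \ref{P:planar} and the next result.

\begin{prop}\label{P:exchange}
Suppose that $\cM$ satisfies condition 2 of Theorem \ref{T:metric}. Suppose also that the interface property holds for the evolutions of every independent stationary pair. Then the conclusion of Theorem \ref{T:metric} holds.
\end{prop}

We work under these hypotheses for the rest of the section. Let $(f_i)_{i\le k}$ be independent stationary data. A \textbf{cell} is an interval $J=[m\lambda,(m+1)\lambda]$, $m\in\Z$, that meets $W$. Let $J^*$ be its closed $\lambda$-neighbourhood.

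\begin{lemma}\label{L:osc}
Let $h_i=f_i\diamond\cM_t$, with $h_i=f_i$ if $t=0$, and let $g_i$ be an independent Airy profile. Let $\cJ_i$ be the set of cells on which $h_i+g_i$ comes within $2\sigma$ of its supremum. Let $o_{ij}$ be the largest oscillation of $h_i-h_j$ on an interval $J^*$ with $J\in\cJ_i$. Then, uniformly over bounded $t$,
\[
\E[o_{ij}\wedge1]\le r^{2/3+\kappa}.
\]
\end{lemma}

\begin{proof}
By reflection, assume that $i<j$. Let $c$ be independent and uniform on $[-\Lambda^2,\Lambda^2]$. Apply the interface property to the stationary pair $(f_i+c,f_j)$, and set $F=h_i+c$.

Suppose that $F-h_j$ takes both signs on $J^*$ for some $J\in\cJ_i$. By \eqref{E:interface}, $I\in J^*$. By Lemma \ref{L:short}(a), w.o.p.\ the event $\cE_x$ then holds at the left endpoint $x$ of $J^*$. Since $F$ has Brownian increments, \eqref{E:gauss} gives $\P(\cG_x(F)^c)\le r^3$ for large $M$. By Proposition \ref{P:key}(b) and a union bound, the supposed event has probability at most $r^{2/3+\kappa}$.

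W.o.p.\ $|h_i-h_j|\le\Lambda^2$ on $2W$. In that case, given $(h_i,h_j,g_i)$, the supposed event has probability at least $o_{ij}/(2\Lambda^2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:exchange}]
Fix rationals $y_i$ and $T_i>0$ for $i\le k$. Add the data $f_i$ and independent standard Gaussians $b_i$ to $\cF_0$. Let $\cL$ be an independent landscape. Writing $h^i_t=f_i\diamond\cM_t$, define
\[
Z_i^t=\begin{cases}h^i_t\diamond\cL_{t,T_i}(y_i),&t<T_i,\\ h^i_{T_i}(y_i),&t\ge T_i,\end{cases}
\qquad\qquad
\Phi(t)=\E\Big[\xi\prod_i\one(Z^t_i\le b_i)\Big],
\]
where $\xi$ is $\cF_0$-measurable and $|\xi|\le1$. We claim that $\Phi$ is constant.

Each process $Z_i$ is continuous in probability, since $h^i$ is a KPZ fixed point independent of $\cL$. So $\Phi$ is continuous. It suffices to fix an interval $[t_0,t_1]$ with no $T_i$ in $(t_0,t_1]$, divide it into steps of length $r$, and prove that
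\begin{equation}\label{E:step}
|\Phi(t+r)-\Phi(t)|\le r^{1+\kappa}.
\end{equation}
The factors with $T_i\le t_0$ are $\cF_t$-measurable. We absorb them into $\xi$ and discard those indices.

Set $h_i=h^i_t$ and $g_i=\cL_{t+r,T_i}(\cdot,y_i)$. Let $\cH$ be generated by $\cF_t$ and the $g_i$. Let $(N_i)$ denote either the family $(h^i_{t+r})$ or the family $(h_i\diamond\cL_{t,t+r})$. For both choices,
\begin{equation}\label{E:pair}
\text{given $\cH$, the profile }(N_i+a)\vee N_j\text{ has the law of }\fh_r\big((h_i+a)\vee h_j\big).
\end{equation}
This holds for all $i,j$ and, by continuity in $a$, for all $\cH$-measurable $a$. We must compare, under the two choices, the events
\[
E=\bigcap_i\{Z_i\le b_i\},\qquad Z_i=\sup(N_i+g_i).
\]

\emph{Localization.} Put $m_i=\sup(h_i+g_i)$, and use the notation of Lemma \ref{L:osc}. By \eqref{E:pair} and Lemma \ref{L:short}, w.o.p.
\begin{equation}\label{E:local}
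|Z_i-m_i|\le\sigma,\qquad Z_i=\max_{J\in\cJ_i}\max_J(N_i+g_i).
\end{equation}
Fix a cell $J$, indices $i,j,l$, and $a=\min_{J^*}(h_j-h_i)$. Then $(h_i+a)\vee h_j=h_j$ on $J^*$. Consider
\[
D=\max_J\big((N_i+a)\vee N_j+g_l\big)-\max_J(N_j+g_l)\ge0.
\]
By \eqref{E:pair}, $\E D$ is the same for both choices of $N$. For the landscape step, $D=0$ w.o.p.\ by Lemma \ref{L:short}(b), and $\E D^2\le\Lambda^C$. So $\E D$ is negligible, and $D\le r$ w.o.p.\ for both choices.

Apply this with $l=i$, for both orders of $i$ and $j$. If $x_J$ is the left endpoint of $J$, we obtain that w.o.p.
\begin{equation}\label{E:oneprofile}
|Z_i-Z_{ij}|\le o_{ij}+r,\qquad\text{where}\quad Z_{ij}=\max_{J\in\cJ_i}\Big[\max_J(N_j+g_i)+(h_i-h_j)(x_J)\Big].
\end{equation}

\emph{Reduction to one profile.} Call $i$ active if $|m_i-b_i|\le\sigma$, and let $j$ be the least active index, if there is one. Define
\[
\hat E=\{m_i\le b_i\text{ for all inactive }i\}\cap\{Z_{ij}\le b_i\text{ for all active }i\}.
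\]
The index $j$ is $\cH$-measurable, and $\hat E$ is determined by $\cH$ and the single profile $N_j$. Hence $\P(\hat E\mid\cH)$ is the same for both choices of $N$.

Suppose that \eqref{E:local} and \eqref{E:oneprofile} hold. Then $E$ and $\hat E$ can differ only if, for some $i\ne j$,
\[
|m_j-b_j|\le\sigma\qquad\text{and}\qquad|Z_i-b_i|\le o_{ij}+r.
\]
The vector $b$ is independent of $(h,g,N)$. By Lemma \ref{L:osc}, this event has probability at most $C\sigma(r^{2/3+\kappa}+r)$. This proves \eqref{E:step}, and so $\Phi$ is constant.

\emph{Removing the stationary data.} The variable $\xi$ was allowed to depend on $f$ and $b$. Let $\xi_0$ be bounded and measurable for the original $\cF_0$, and let $\varphi$ be bounded and Lipschitz. It follows that for almost every value of the stationary data,
\[
\E\Big[\xi_0\,\varphi\big((f_i\diamond\cM_{T_i}(y_i))_i\big)\Big]=\E[\xi_0]\;\E\,\varphi\big((f_i\diamond\cL_{0,T_i}(y_i))_i\big).
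\]
By \eqref{E:cont}, both sides are continuous in the $f_i$ with respect to $d$. Lemma \ref{L:dense} gives the identity for $f_i=\delta_{x_i}$ with $x_1<\dots<x_k$. Since $d(\delta_x,\delta_{x'})\to0$ as $x'\to x$, it also holds when some $x_i$ coincide.
\end{proof}

\section{Crossing point estimation: proof of Proposition \ref{P:key}}\label{S:key}

By Proposition \ref{P:brown}, at the cost of a constant factor we may replace $g$ on $[x-1,x+1]$ by an independent Brownian motion with drift $O(\Lambda)$. Represent the stationary pair by Brownian motions $B_1,B_2$, taken conditionally independent of the heights given $R$. Up to additive constants,
\[
\tilde h^1=B_1,\qquad\tilde h^2=B_1+w,\qquad w(y)=\sup_{z\le y}(B_2-B_1)(z).
\]
Let $x'=x+5\lambda$. We discard the negligible event that one of $B_1,B_2,g$ oscillates by more than $\sigma/2$ on $[x,x']$.

\begin{proof}[Proof of (a)]
Given $(B_1,B_2,g)$, the probability that $I\in[x,x']$ is at most $w(x')-w(x)\le\sigma$. It vanishes unless $w$ increases on $[x,x']$, in which case
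\begin{equation}\label{E:record}
w(x)\le(B_2-B_1)(x)+\sigma,\qquad w(x')\le(B_2-B_1)(x')+\sigma.
\end{equation}
On $\cE_x$ we have $F=\tilde h^1$ on $[x-1,x]$. Together with \eqref{E:record}, this gives
\begin{equation}\label{E:three}
B_2(y)-B_2(x)-\sigma\le B_1(y)-B_1(x)\le g(x)-g(y)+3\sigma\qquad\text{for }y\in[x-1,x].
\end{equation}
So three independent Brownian motions, started within $4\sigma$ of each other, stay ordered for unit time.

We bound this probability as in \cite[Section 4]{DZ}. Given ordered starting points $\alpha_i$ and endpoints $\beta_i$, the Karlin--McGregor formula says that it equals
\[
\det(e^{\alpha_i\beta_j/2})\,e^{-\sum_i\alpha_i\beta_i/2}\le C\prod_{i<j}|\alpha_i-\alpha_j|\,|\beta_i-\beta_j|.
\]
The inequality follows from the Harish-Chandra--Itzykson--Zuber formula. The drifts are $O(\Lambda)$, so \eqref{E:three} has probability at most $C(\sigma\Lambda)^3$. Therefore $\P(\cE_x)\le C\sigma(\sigma\Lambda)^3=r^{4/3-o(1)}$.
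\end{proof}

\begin{proof}[Proof of (b)]
The proof of (a) did not use the increments of $g$ to the right of $x$. Condition on everything except these increments.

On $\cG_x(F)$, at most $n/4$ terms of the defining sum exceed $4M$. Also $3\sigma\le u_j^{1/3}$ for all but $O(\log\Lambda)$ indices $j$. So there is a set $S$ of at least $n/2$ indices, determined by $F$, such that $\cE_x$ forces
\[
G_j:=u_j^{-1/3}\big(g(x+\ell_j)-g(x)\big)\le4M+1\qquad\text{for all }j\in S.
\]
The covariance matrix of $G$ is at least $2/3$ times the identity. Write $G=G'+G''$, where $G'$ is Gaussian and $G''$ is independent of $G'$, with i.i.d.\ $N(0,2/3)$ entries.

By \eqref{E:gauss}, there is a constant $A$ such that $\sum_j|G'_j|\le An$ with probability at least $1-e^{-n}$. In that case $|G'_j|\le4A$ for at least $n/4$ indices $j\in S$. Each of these requires $G''_j\le4M+1+4A$. The conditional probability of $\cE_x$ is thus at most $e^{-n}+e^{-cn}$, with $c=c(M)>0$. This improves the bound in (a) by a factor $r^\kappa$.
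\end{proof}

\begin{proof}[Proof of (c)]
On $\cE_x$ we now have $F=\tilde h^2$ on $[x',\infty)$. By monotonicity of $w$ and \eqref{E:record},
\[
F(y)-F(x')\ge B_i(y)-B_i(x')-\sigma\qquad\text{for }y\ge x',\ i=1,2.
\]
Also $(F+g)(x')\ge(F+g)(x)-\sigma$, since $F\ge\tilde h^1$ with equality at $x$. Hence both $B_1+g$ and $B_2+g$ stay at most $5\sigma$ above their values at $x'$ throughout $[x',x'+\Lambda^{-2}]$.

These two Brownian motions have correlation $1/2$. The event therefore asks a planar Brownian motion, started within $C\sigma$ of the vertex, to stay in a cone of opening $2\pi/3$ for time $\Lambda^{-2}$. Without drift, this has probability at most $C(\sigma\Lambda)^{3/2}$ by the classical cone estimate \cite{Spi}. On this short interval, the Girsanov density of the drift has bounded moments of all orders. By H\"older's inequality, the probability with drift is at most $C(\sigma\Lambda)^{4/3}$.

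This event is independent of \eqref{E:three}. Arguing as in (a), we get
\[
\P(\cE_x)\le C\sigma(\sigma\Lambda)^3(\sigma\Lambda)^{4/3}=r^{16/9-o(1)}\le r^{7/4}.\qedhere
\]
\end{proof}

\section{Monotone couplings: proofs of Theorems \ref{T:coupling} and \ref{T:max}}\label{S:monotone}

Let $\cK$ be a monotone Markov coupling. Shift commutativity is not used until the last proof of this section.

\subsection{Extension and the flow property}

For $f\in\cP$, define $\cK_{s,t}f=\lim_n\cK_{s,t}f^{(n)}$ on $\Q$. The limit is increasing by (K2).

\begin{lemma}\label{L:flow}
Almost surely, this definition extends the original one, is nondecreasing in $f$, commutes with increasing limits, and satisfies $\cK_{u,t}\cK_{s,u}=\cK_{s,t}$. Condition (K1) holds for all $\cF_s$-measurable $f\in\cP$.
\end{lemma}

\begin{proof}
The limit is the supremum of $\cK_{s,t}g$ over those $g\in\NW$ that lie strictly below $f$ on their support. This gives monotonicity and the claim about increasing limits. The approximations $f^{(n)}$ take countably many values, so (K1) holds for them and passes to the limit.

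For $f\in\NW$, the new value of $\cK_{s,t}f$ is at most the old one and has the same law, so the two agree. Similarly, (K2) gives $\cK_{u,t}\cK_{s,u}f\le\cK_{s,t}f$, and both sides have the law of $\fh_{t-s}f$. This proves the flow property on $\NW$. It extends to $\cP$ by increasing limits.
\end{proof}

\begin{remark}\label{R:implies}
Assume the hypotheses of \cite[Theorem 1.3]{DZ}: (K2) holds, $\cK_{s,t}f$ has the law of $\fh_{t-s}f$, and operators over non-overlapping intervals are independent. The above proof of the flow property still applies. So the natural filtration is generated by the increments over finite partitions, and (K1) holds in that filtration.
\end{remark}

\subsection{The repaired profile}

\begin{prop}\label{P:repair}
Let $(f_1,f_2)$ be a stationary pair independent of $\cF_\infty$. Then $h^i_t=\cK_{0,t}f_i$ and $H_t=\cK_{0,t}(f_1\vee f_2)$ have the interface property.
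\end{prop}

Fix $\tau$ and construct $\cL$, $\tilde h^i$ and $I_t$ on the grid as in Section \ref{S:main}. Define $F_0=f_1$ and
\[
F^-_t=\cK_{t-r,t}F_{t-r},\qquad F_t=F^-_t\vee H_t|_{\le I_t}.
\]
The functions $F_t$ are adapted, upper semicontinuous and left-continuous. In particular, suprema involving them are the same over $\Q$ and over $\R$. By induction, for grid times $s<t$,
\begin{equation}\label{E:F}
h^1_t\le F_t\le H_t,\qquad F_t=H_t=\tilde h^1_t\ \text{ on }(-\infty,I_t],\qquad F_t\ge\cK_{s,t}F_s.
\end{equation}
The law of $F_t$ to the right of $I_t$ is unknown. The next lemma supplies the one fact about it that we need.

\begin{lemma}\label{L:scales}
There is a constant $M$ such that for small $r$, all grid times $t\ge r^{1/2}$, and all $x\in\R$,
\[
\P\big(\{x\le I_t\}\setminus\cG_x(F_t)\big)\le r^2.
\]
\end{lemma}

\begin{proof}
We compare $F_t$ with the parabolic envelopes
\[
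\phi_j(y)=\max_z\big[F_{t-u_j}(z)-(z-y)^2/u_j\big],\qquad0\le j\le n.
\]
Set $u_{-1}=0$ and $\phi_{-1}=F_t$.

\emph{Step 1: $F_t$ is not much below the envelopes.} Let $\zeta_j(y)=u_j^{-1/3}(\phi_j(y)-\phi_{j-1}(y))_+$, which is $\cF_{t-u_{j-1}}$-measurable. Let $z$ be the leftmost maximizer for $\phi_j(y)$, and set $z'=y+(z-y)u_{j-1}/u_j$. By \eqref{E:F} and (K1), given $\cF_{t-u_j}$, the value $F_{t-u_{j-1}}(z')$ stochastically dominates
\[
F_{t-u_j}(z)-\frac{(z-z')^2}{u_j-u_{j-1}}+(u_j-u_{j-1})^{1/3}\chi.
\]
The parabolic costs add along the straight line through $z,z',y$. So, given $\cF_{t-u_j}$, the variable $\zeta_j(y)$ is stochastically dominated by $|\chi|$. Define
\[
V_j(y)=u_j^{-1/3}(\phi_j(y)-F_t(y))_+\le\sum_{i=0}^j2^{i-j}\zeta_i(y).
\]
For deterministic points $y_j$, we have $\sum_jV_j(y_j)\le\sum_i\Xi_i$, where $\Xi_i=\sum_{j\ge i}2^{i-j}\zeta_i(y_j)$. Jensen's inequality gives $\E[e^{\Xi_i}\mid\cF_{t-u_i}]\le\E e^{2|\chi|}$. Conditioning successively,
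\begin{equation}\label{E:V}
\E\exp\Big(\sum_{j=1}^nV_j(y_j)\Big)\le C^n.
\end{equation}

\emph{Step 2: an upper bound for the landscape.} Let
\[
U_j=\sup_z\big(u_j^{-1/3}\cL_{t-u_j,t}(x+\ell_jz,x)+z^2-2|z|\big)_+.
\]
Metric composition at time $t-u_{j-1}$ gives $U_j\le\frac12U_{j-1}+A_j$, where
\[
A_j=\sup_{z,z'}\big(u_j^{-1/3}\cL_{t-u_j,t-u_{j-1}}(x+\ell_jz,x+\ell_jz')-8z'^2+4|z'|+z^2-2|z|\big)_+.
\]
The variables $U_0,A_1,\dots,A_n$ are independent. By scaling, their laws do not depend on $r$, and the $A_j$ are identically distributed. The rescaled landscape in $A_j$ has parabolic part $-\frac87(z-z')^2$. Adding the other deterministic terms gives
\[
-\tfrac17(z-8z')^2+4|z'|-2|z|\le C-c(|z|+|z'|).
\]
By Proposition \ref{P:shape}, both $A_j$ and $U_0$ are stochastically dominated by $C(1+Q)\log^2(2+Q)$. This has all exponential moments. Since $\sum_jU_j\le2(U_0+\sum_jA_j)$,
\begin{equation}\label{E:U}
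\E\exp\Big(\sum_{j=1}^nU_j\Big)\le C^n.
\end{equation}

\emph{Step 3: convexity.} Suppose that $x\le I_t$. A maximizer of $\tilde h^1_{t-u_j}+\cL_{t-u_j,t}(\cdot,x)$ lies in $(-\infty,I_{t-u_j}]$, since otherwise $\tilde h^2_t(x)>\tilde h^1_t(x)$. By \eqref{E:F} and the identity $-z^2+2|z|=1-\min_\pm(z\mp1)^2$,
\[
F_t(x)\le F_{t-u_j}\diamond\cL_{t-u_j,t}(x)\le\max_\pm\phi_j(x\pm\ell_j)+u_j^{1/3}(U_j+1).
\]
The function $\psi(v)=u_j^{-1/3}(\phi_j(x+v\ell_j)-F_t(x))+v^2$ is convex, and the display says that $\max_\pm\psi(\pm1)\ge-U_j$. Since $2\psi(-1)\le\psi(-3)+\psi(1)$, we obtain
\[
\psi(1)\ge-2U_j-\psi(-3)_+.
\]
To the left of $x$ we have $F_t=\tilde h^1_t$. Hence
\[
\psi(-3)\le9+V_j(x-3\ell_j)+|G_j|,\qquad G_j=u_j^{-1/3}\big(\tilde h^1_t(x-3\ell_j)-\tilde h^1_t(x)\big).
\]
Combining these bounds,
\begin{align*}
u_j^{-1/3}\big(F_t(x)-F_t(x+\ell_j)\big)&\le1-\psi(1)+V_j(x+\ell_j)\\
&\le10+2U_j+V_j(x+\ell_j)+V_j(x-3\ell_j)+|G_j|.
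\end{align*}
Sum over $j$ and apply \eqref{E:gauss}, \eqref{E:V} and \eqref{E:U}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:repair}]
Fix $y_0\in\Q$ and $T>\tau$. Let $g_t=\cL'_{t,T}(\cdot,y_0)$ for an independent landscape $\cL'$. Write $[f]_t=\sup(f+g_t)$. By (K1), $\E[F^-_t]_t=\E[F_{t-r}]_{t-r}$, so
\begin{equation}\label{E:tele}
\E[F_\tau]_\tau-\E\,\fh_Tf_1(y_0)=\sum_{t>0}\E\big([F_t]_t-[F^-_t]_t\big).
\end{equation}
We show that the sum tends to $0$. Fix $t$ and drop the subscript on the brackets. Put $z=I_{t-r}-\lambda$, and split the repair into two parts using
\[
F^\circ=F^-_t\vee H_t|_{\le z}.
\]

\emph{Away from the interface.} Let $f=H_{t-r}|_{\le I_{t-r}}$. Since $\cK_{t-r,t}f\le F^-_t\le H_t$,
\[
[F^\circ]-[F^-_t]\le\big[H_t|_{\le z}\big]-\big[(\cK_{t-r,t}f)|_{\le z}\big].
\]
Both $f$ and $z$ are $\cF_{t-r}$-measurable. By (K1), the expectation of the right-hand side is unchanged if we replace $\cK_{t-r,t}f$ by $f\diamond\cL_{t-r,t}$.

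After this replacement, the difference vanishes w.o.p. Indeed, by \eqref{E:move} and Lemma \ref{L:short}, the first supremum is attained in $W$, and $H_t=f\diamond\cL_{t-r,t}$ on $W\cap(-\infty,z]$. Both terms have bounded second moments, by Proposition \ref{P:shape} and the moment bounds on $z$. So $\E([F^\circ]-[F^-_t])$ is negligible.

\emph{Near the interface.} If $[F_t]>[F^\circ]$, then $F_t+g_t$ attains its supremum in $(z,I_t]$, where $F_t=\tilde h^1_t$. W.o.p.\ this interval has length at most $2\lambda$. Comparing with the value at $z$ gives $[F_t]-[F^\circ]\le\sigma$. Moreover, $\cE_x$ holds for $F=F_t$ and the point $x\in\lambda\Z\cap W$ with $I_t\in[x+2\lambda,x+3\lambda)$. Up to a negligible error,
\[
\E\big([F_t]-[F^\circ]\big)\le\sigma\sum_{x\in\lambda\Z\cap W}\P(\cE_x).
\]
By Proposition \ref{P:key}(a), this is at most $r^{1-o(1)}$. When $t\ge r^{1/2}$, Proposition \ref{P:key}(b) and Lemma \ref{L:scales} improve the bound to $r^{1+\kappa}$. Thus the sum in \eqref{E:tele} is at most $r^{1/2-o(1)}+Cr^\kappa$.

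Finally, $[F_\tau]_\tau\ge F_\tau(y_0)+g_\tau(y_0)$, so
\[
\limsup_{r\to0}\E F_\tau(y_0)\le\E\,\fh_Tf_1(y_0)-(T-\tau)^{1/3}\E\chi.
\]
As $T\downarrow\tau$, the right-hand side tends to $\E h^1_\tau(y_0)$. By \eqref{E:F},
\[
\E\big[(H_\tau-h^1_\tau)(y_0)\one(y_0<I_\tau)\big]\le\E\big[(F_\tau-h^1_\tau)(y_0)\big]\longrightarrow0.
\]
The reflected argument, with the same sampled landscape, treats $h^2$. Lemma \ref{L:criterion} completes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{T:max}]
Our hypotheses are invariant under shifts of time, so take $s=0$. For fixed $t,y$, let
\[
\Gamma(f,f')=\E\big[\cK_{0,t}(f\vee f')(y)-\cK_{0,t}f(y)\vee\cK_{0,t}f'(y)\big]\ge0.
\]
By Proposition \ref{P:repair}, $\Gamma$ vanishes almost surely at stationary data. By \eqref{E:cont}, it is continuous with respect to $d$. Lemma \ref{L:dense} then gives $\Gamma(f,f')=0$ whenever $f,f'\in\NW$ and the support of $f$ lies to the left of that of $f'$. Removing one wedge at a time yields $\cK_{0,t}f=\max_x\cK_{0,t}(\delta_x+f(x))$. The formula for $f\vee g$ follows by monotonicity.
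\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coupling}]
Set $\cM_{s,t}(x,y)=\cK_{s,t}\delta_x(y)$. Theorem \ref{T:max} and shift commutativity give $\cK_{s,t}f=f\diamond\cM_{s,t}$ for $f\in\NW$, and hence for $f\in\cP$.

Fix $s$. By Lemma \ref{L:flow} and Proposition \ref{P:repair}, the family $(\cM_{s,s+t})_{t>0}$ satisfies the hypotheses of Proposition \ref{P:exchange}. So $\cM_{s,t}$ is independent of $\cF_s$ and has the law of $\cL_{s,t}|_{\Q^2}$. The flow property gives metric composition over $\Q$. Therefore $\cM$ has the law of a directed landscape restricted to rational arguments. Its continuous extension is the required $\cL$.
\end{proof}

\section{Exclusion processes}\label{S:asep}

Consider height functions $h:\Z\to\Z$ with steps $\pm1$ and $h(0)$ even. Fix $p\ge0$. In ASEP, local maxima fall by $2$ at rate $p+1$, and local minima rise by $2$ at rate $p$.

We use the following convergence theorem from \cite{MQR,ACH}; see also \cite[Theorem 7.1]{DZ}. Suppose that the linearly interpolated initial conditions $\ep^{1/2}h_0(2\ep^{-1}\cdot)$ are bounded above by $C\omega$ and converge locally, in the sense of hypographs, to $f\not\equiv-\infty$. Then for fixed $t>0$,
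\begin{equation}\label{E:ACH}
\ep^{1/2}h_{2\ep^{-3/2}t}(2\ep^{-1}\cdot)+\ep^{-1}t\ \longrightarrow\ \fh_tf\qquad\text{in law, locally uniformly.}
\end{equation}

A monotone Markov coupling of ASEP is an adapted family of random maps $A_{s,t}$ with two properties. First, for each $h$, the function $A_{s,t}h$ is independent of $\cF_s$ and is distributed as ASEP run from $h$ for time $t-s$. Second, $h'\le A_{s,u}h$ implies $A_{u,t}h'\le A_{s,t}h$, almost surely for fixed $h,h',s,u,t$. For example, one may attach Poisson clocks to sites and heights, and decide from the past which heights at a site share their clocks.

Take one such coupling for each $\ep$. For $f\in\NW$, let $f^\ep$ be the least height function with $\ep^{1/2}f^\ep(\lfloor2x/\ep\rfloor)\ge f(x)$ for all $x$. With $v(t)=2\lfloor\ep^{-3/2}t/2\rfloor$, define
\[
\cK^\ep_{s,t}f(y)=\ep^{1/2}\Big(A_{2\ep^{-3/2}s,\,2\ep^{-3/2}t}\big(f^\ep-v(s)\big)(\lfloor2y/\ep\rfloor)+v(t)\Big).
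\]

\begin{theorem}\label{T:asep}
For $s<t$, $f,g\in\NW$ and $y\in\Q$,
\[
\cK^\ep_{s,t}(f\vee g)(y)-\cK^\ep_{s,t}f(y)\vee\cK^\ep_{s,t}g(y)\longrightarrow0\qquad\text{in probability.}
\]
Suppose also that the couplings commute with $\theta_\ep h=h(\cdot-a_\ep)+b_\ep$, where $a_\ep,b_\ep$ are integers with even sum, $|a_\ep|\le b_\ep$, and $0<b_\ep=o(\ep^{-1/2})$. Then the finite-dimensional distributions of $\cK^\ep$ converge to those of the landscape coupling.
\end{theorem}

For the exotic couplings defined by a fixed periodic array of clocks, the second statement is in \cite[Section 7.1]{DZ}. For the basic coupling it is in \cite{ACH}.

\begin{proof}
By \eqref{E:ACH}, the countable family $(\cK^\ep_{s,t}f(y))$ is tight. Let $\cK$ be a subsequential limit, realized almost surely. Independence passes to the limit, so (K1) holds in the natural filtration of $\cK$.

Suppose that $g$ lies strictly below $\cK_{s,u}f$ on its support. For small $\ep$, minimality of $g^\ep$ gives $\cK^\ep_{u,t}g\le\cK^\ep_{s,t}f$, and so $\cK_{u,t}g\le\cK_{s,t}f$. Also $\cK_{u,t}(g-1/m)\uparrow\cK_{u,t}g$, by monotonicity and convergence of the laws. This proves (K2), and Theorem \ref{T:max} gives the first claim.

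For $c\in\Q$, choose integers $m_\ep$ with $m_\ep b_\ep\ep^{1/2}\to c$. After rescaling, the functions $\theta_\ep^{m_\ep}f^\ep$ and $(f+c)^\ep$ both converge to $f+c$, and so does their maximum. By \eqref{E:ACH}, the three evolutions have the same limit law. The third dominates the other two, so their differences tend to $0$ in probability.

The first evolution is a translate of the evolution of $f^\ep$. Its rescaled horizontal shift tends to $0$, and its rescaled vertical shift tends to $c$. Hence $\cK_{s,t}(f+c)=\cK_{s,t}f+c$, and Theorem \ref{T:coupling} identifies $\cK$.
\end{proof}

\end{document}
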